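\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\newcommand{\M}{\mathbb{M}_{\kappa}}

\begin{document}

\title{Cohn-Vossen rigidity for Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth convex body in Euclidean or hyperbolic space is determined by its boundary metric among all compact Einstein manifolds with the same Einstein constant and weakly mean convex boundary. This gives global uniqueness in the Dirichlet problem for Einstein metrics at such boundary data, in every dimension and for arbitrary topology. We also treat star-shaped domains and prove a stability result. The proof plays Herglotz's integral formula against the positivity of the Brown-York mass.
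\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact, connected Riemannian manifold of dimension $n\geqslant 3$, smooth up to its boundary $\Sigma=\partial M$. We write $\gamma$ for the induced metric, $\nu$ for the outward unit normal, $A=\nabla\nu$ for the second fundamental form and $H=\tr A$ for the mean curvature. We call $(M,g)$ a \emph{fill-in} of $(\Sigma,\gamma)$, and an \emph{Einstein fill-in} if
\begin{equation}\label{einstein}
\Ric_g=(n-1)\kappa g .
\end{equation}
Throughout, $\kappa\in\{0,-1\}$, and $\M$ denotes $\mathbb{R}^n$ or $\mathbb{H}^n$ accordingly. The \emph{Dirichlet problem} for Einstein metrics asks for the Einstein fill-ins of a given $(\Sigma,\gamma)$.

For $n=3$ a solution of \eqref{einstein} has constant curvature, and the Dirichlet problem is a form of the Weyl embedding problem. Nirenberg \cite{Nir} and Pogorelov \cite{Pog} proved existence for metrics on $\mathbb{S}^2$ of curvature greater than $\kappa$. Uniqueness is the rigidity theorem of Cohn-Vossen.

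\begin{theorem}[\cite{CV,Her,Pog}]\label{thm:cv}
Every isometry between the boundaries of two smooth, compact, strictly convex domains of $\mathbb{R}^3$, or of $\mathbb{H}^3$, extends to an isometry between the domains.
\end{theorem}

Schlenker \cite{Sch} proposed to carry the Weyl problem to higher dimensions by replacing constant curvature with \eqref{einstein}. He proved existence near certain Einstein metrics with convex umbilic boundary, and Rivin-Schlenker \cite{RS} proved an infinitesimal rigidity result for Ricci-flat manifolds with umbilic boundary. Anderson \cite{And} showed that the Dirichlet problem is not elliptic, and much of the local theory has since been developed for other boundary data, see An-Huang \cite{AH}.

We study the global question which corresponds to Theorem \ref{thm:cv}: can the boundary of a convex body in $\M$ have a second Einstein fill-in with convex, or mean convex, boundary? For $n\geqslant 4$ a second fill-in could have a different topology and large Weyl curvature. The Weyl tensor also enters the Gauss and Codazzi equations, so the local rigidity of hypersurfaces in space forms does not apply.

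Our argument covers some non-convex domains as well. By a \emph{domain} we mean a compact, connected $n$-dimensional submanifold $\Omega\subset\M$ with smooth boundary. Fix an interior point $o$ and let $r$ be the distance to $o$. We call $\Omega$ and its boundary \emph{admissible} if
\begin{equation}\label{admissible}
\langle\partial_r,N\rangle>0,\qquad R_\gamma>(n-1)(n-2)\kappa\quad\text{on }\partial\Omega,
\end{equation}
where $N$ is the outward unit normal and $R_\gamma$ is the scalar curvature of $\partial\Omega$. A strictly convex domain, meaning one with positive definite second fundamental form, is admissible.

The answer to the question is given by our main theorem.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\M$ be a convex domain or an admissible domain. Let $(M,g)$ be a compact, connected manifold satisfying \eqref{einstein}, with $H\geqslant 0$ on $\partial M$. Then every isometry $\varphi:\partial M\to\partial\Omega$ extends to an isometry from $M$ onto $\Omega$. If $\Omega$ is admissible, it suffices to assume $H\geqslant 0$ at one point.
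\end{theorem}

A sign condition on $H$ is necessary. So is some condition on $\gamma$ beyond positive sectional curvature. Both points are explained in Subsection \ref{sub:comments}. Our second result says that the Einstein fill-ins of nearby boundary metrics, which need not embed in $\M$, are all close to $\Omega$ in an integral sense.

\begin{theorem}\label{thm:stable}
Let $\Omega\subset\M$ be admissible, and let $\gamma$ and $A_0$ be the metric and the second fundamental form of $\Sigma=\partial\Omega$. Let $(M_j,g_j)$ be Einstein fill-ins of $(\Sigma,\gamma_j)$ with $H_j\geqslant 0$, and suppose that $\gamma_j\to\gamma$ in $C^2$. Then:
\begin{enumerate}[a)]
\item The second fundamental forms $A_j$ converge to $A_0$ in $L^1(\Sigma)$.
\item If $\kappa=0$, then $\vol(M_j)\to\vol(\Omega)$, and the harmonic extensions $\Phi_j:M_j\to(\mathbb{R}^n,\delta)$ of the inclusion of $\Sigma$ satisfy $\int_{M_j}|\Phi_j^*\delta-g_j|\to 0$.
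\end{enumerate}
\end{theorem}

The proof compares the total mean curvatures of $\partial M$ and $\partial\Omega$, with a weight if $\kappa=-1$. The Shi-Tam inequality \cite{ST} bounds the first by the second. The integral formula of Herglotz \cite{Her} needs only the traces of the Gauss and Codazzi equations, in which the Weyl tensor does not appear, and it gives the opposite bound.

Both steps have precedents. Guan-Shen \cite{GS} used this integral formula with G{\aa}rding's inequality to extend Theorem \ref{thm:cv} to hypersurfaces satisfying \eqref{admissible}, when both hypersurfaces lie in a space form. The work closest to ours is that of Chen-Wang-Yau \cite{CWY}. They combined such a formula with the positivity of the Brown-York mass to prove a rigidity theorem for three-manifolds of non-negative scalar curvature, under a curvature condition along a convex boundary; see also Miao-Tam-Xie \cite{MTX}. We carry this mechanism to Einstein manifolds of all dimensions, including weakly convex boundaries and boundary metrics which do not embed. Rigidity for $\Ric\geqslant0$ is known when a pointwise comparison of the two mean curvatures is assumed, see Hang-Wang \cite{HW} and Miao-Wang \cite{MW}. Theorem \ref{thm:main} assumes no such comparison.

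We need the Shi-Tam inequality in a form which allows vanishing curvatures, and we derive it from the hyperbolic positive mass theorem (Theorem \ref{thm:pmt}). The derivation follows the methods of Bartnik \cite{Bar}, Shi-Tam \cite{ST,ST2}, Wang-Yau \cite{WY}, Eichmair-Miao-Wang \cite{EMW}, Kwong \cite{Kwo} and Lu-Miao \cite{LM}. If $M$ is spin, for instance a ball, Theorem \ref{thm:pmt} is the spinorial result of Chru\'sciel-Herzlich \cite{CH}. For general $M$ we rely on the preprint of Hirsch-Khuri-Lesourd-Zhang \cite{HKLZ}, which builds on Brendle-Wang \cite{BW}.

\medskip

The rest of the paper has three sections.

\medskip

Section \ref{sec:construction} builds collars on a fill-in and proves the upper bound for the total mean curvature. Section \ref{sec:rigidity} proves the lower bound, analyzes the case of equality and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:applications} contains the proof of Theorem \ref{thm:stable}, three consequences of Theorem \ref{thm:main} and comments on its hypotheses.

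\section{Geometric construction}\label{sec:construction}

Here we extend a fill-in by collars until its boundary is a round sphere, and we follow the total mean curvature along the way. Only the scalar curvature of the fill-in plays a role. We put $m=n-1$.

\subsection{Construction of an expanding foliation}

On $(\M,\bar g)$ define
\[
V=1,\quad Y=r\partial_r\quad(\kappa=0);\qquad V=\cosh r,\quad Y=\sinh r\,\partial_r\quad(\kappa=-1).
\]
Then $\bar\nabla Y=V\,\mathrm{id}$ and $\bar\nabla V=-\kappa Y$. For the boundary of a domain in $\M$, let $A_0$ and $H_0$ be the second fundamental form and the mean curvature, and set
\[
p=\langle Y,N\rangle,\qquad \sigma=H_0^2-|A_0|^2=R_\gamma-m(m-1)\kappa .
\]
Taking tangential parts gives
\begin{equation}\label{support}
\nabla Y^\top=V\gamma-pA_0,\qquad \Delta V=-m\kappa V-H_0N(V),\qquad N(V)=-\kappa p .
\end{equation}
A convex or admissible domain has $p>0$, so its boundary is a radial graph over $\mathbb{S}^m$. It also satisfies $H_0\geqslant|A_0|$. This is clear in the convex case. In the admissible case $\sigma>0$, so $H_0$ never vanishes. Since $H_0$ is positive at a point farthest from $o$, we even have $H_0>|A_0|$.

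\begin{definition}
An admissible foliation is a smooth map $F:\mathbb{S}^m\times[0,1]\to\M$ such that each $F(\cdot,t)$ is an embedding onto an admissible hypersurface $\Sigma_t$, and $\partial_tF=\eta N$ with $\eta>0$.
\end{definition}

\begin{lemma}\label{lm:foliation}
A strictly convex hypersurface enclosing $o$ is joined by an admissible foliation to any geodesic sphere about $o$ which strictly encloses it. An admissible hypersurface is joined to some geodesic sphere about $o$ by two successive admissible foliations.
\end{lemma}

\begin{proof}
If $\kappa=-1$ we use the Klein model centered at $o$, in which hyperbolic and Euclidean strict convexity agree. Let $h$ be the Euclidean support function of the hypersurface, and let $\rho>\max h$ be the Euclidean radius of the sphere. The functions $(1-t)h+t\rho$ are support functions of smooth strictly convex bodies containing $o$. Their boundaries move outward with Euclidean normal speed $\rho-h>0$. A tangential reparametrization makes the velocity normal for $\bar g$. This proves the first statement.

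For the second, consider the flow $\partial_tF=\sigma^{-1/2}N$. As a function of the principal curvatures, $\sigma^{1/2}$ is homogeneous of degree one, increasing and concave on the cone $\{H_0>|A_0|\}$, and it vanishes on the boundary of this cone. For such speeds, the flow of a star-shaped hypersurface with curvatures in the cone exists for all time, preserves these two properties and becomes strictly convex in finite time. This is due to Gerhardt \cite{Ger1} and Urbas \cite{Urb} in $\mathbb{R}^n$, and to Gerhardt \cite{Ger2} in $\mathbb{H}^n$. Now apply the first statement.
\end{proof}

\subsection{Collars of constant scalar curvature}

Let $F$ be an admissible foliation and let $\gamma(t)$ be the metric of $\Sigma_t$. For a positive function $u$ we consider
\[
g_u=u^2\eta^2\,\mathrm{d}t^2+\gamma(t).
\]
With respect to $g_u$ and the direction of increasing $t$, the leaves have second fundamental form $A_u=A_0/u$ and mean curvature $H_u=H_0/u$.

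\begin{lemma}\label{lm:collar}
Given a smooth positive function $h$ on $\Sigma_0$, there is $u>0$ such that $g_u$ has scalar curvature $n(n-1)\kappa$ and $H_u=h$ on $\Sigma_0$. Moreover, $\int_{\Sigma_t}V(H_u-H_0)$ is non-decreasing in $t$.
\end{lemma}

\begin{proof}
Put $\lambda=u\eta$. The variation formula for the mean curvature and the Gauss equation give
\begin{equation}\label{variation}
\partial_tH_u=-\Delta\lambda+\tfrac12\lambda\bigl(R_{\gamma(t)}-R_{g_u}-H_u^2-|A_u|^2\bigr).
\end{equation}
Let $K=R_{\gamma(t)}-n(n-1)\kappa$. As $H_u=\eta H_0/\lambda$, the condition $R_{g_u}=n(n-1)\kappa$ is equivalent to
\begin{equation}\label{parabolic}
\eta H_0\,\partial_t\lambda=\lambda^2\Delta\lambda-\tfrac12K\lambda^3+a\lambda,\qquad a=\partial_t(\eta H_0)+\tfrac12\eta^2(H_0^2+|A_0|^2).
\end{equation}
Here $\eta H_0>0$ and $K=\sigma-2m\kappa>0$. We solve \eqref{parabolic} with $\lambda=\eta H_0/h$ at $t=0$. By the maximum principle, $\lambda$ lies between positive solutions of $y'=-C(y+y^3)$ and $y'=Cy$. Thus the equation stays uniformly parabolic. The Krylov-Safonov and Schauder estimates give a smooth solution on $[0,1]$.

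The area element evolves at the rate $\lambda H_u$. So \eqref{variation} and integration by parts yield
\begin{equation}\label{derivative}
\frac{\mathrm{d}}{\mathrm{d}t}\int_{\Sigma_t}VH_u=\int_{\Sigma_t}\eta\Bigl[u\bigl(\tfrac12KV-\Delta V\bigr)+u^{-1}\bigl(\tfrac12(H_0^2-|A_0|^2)V+H_0N(V)\bigr)\Bigr].
\end{equation}
By \eqref{support}, the coefficients of $u$ and $u^{-1}$ in the bracket are both equal to
\begin{equation}\label{P}
P=\tfrac12\sigma V-\kappa pH_0>0 .
\end{equation}
Formula \eqref{derivative} also holds for $u=1$, which corresponds to $\bar g$. Subtracting, we find that the derivative of $\int_{\Sigma_t}V(H_u-H_0)$ is $\int_{\Sigma_t}\eta P(u+u^{-1}-2)\geqslant0$.
\end{proof}

We attach collars by means of the following standard lemma.

\begin{lemma}\label{lm:glue}
Let $(W,g)$ be a fill-in of $(\Sigma,\gamma)$, and let $(W',g')$ have $(\Sigma,\gamma)$ as a boundary component. Suppose that $R_g>c$ on $W$, that $R_{g'}>c$ along $\Sigma$, and that the two outward mean curvatures of $\Sigma$ have positive sum. Then $W\cup_\Sigma W'$ has a smooth metric which equals $g'$ on $W'$ and has scalar curvature greater than $c$ on $W$.
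\end{lemma}

\begin{proof}
We glue in Fermi coordinates and extend $g'$ smoothly to a metric $\tilde g$ on $W$. Then $\tilde g=g$ and $H_g>H_{\tilde g}$ along $\Sigma$. In this situation \cite[Theorem 5]{BMN} provides, for any $\varepsilon>0$ and any neighborhood $U$ of $\Sigma$, a smooth metric on $W$ which equals $\tilde g$ near $\Sigma$, equals $g$ outside $U$, and has scalar curvature at least $\min(R_g,R_{\tilde g})-\varepsilon$. Take $U$ and $\varepsilon$ small.
\end{proof}

\subsection{Shi-Tam inequality}

We use the positive mass theorem in the following form. Its case of equality is not needed.

\begin{theorem}[\cite{CH} for spin manifolds, {\cite[Theorem 1.1]{HKLZ}} in general]\label{thm:pmt}
Let $(X^n,g)$ be a complete, connected manifold with $R_g\geqslant-n(n-1)$. Suppose that the complement of a compact set is identified with the exterior of a ball in $(\mathbb{H}^n,\bar g)$, that $R_g=-n(n-1)$ there, and that $e=g-\bar g$ and all its covariant derivatives are $O(\mathrm{e}^{-nr})$. Then, with $V=\cosh r$ and all operations taken with respect to $\bar g$,
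\[
\lim_{r\to\infty}\int_{S_r}\bigl[V(\Div e-\mathrm{d}\tr e)+(\tr e)\,\mathrm{d}V-e(\bar\nabla V,\cdot)\bigr](\partial_r)\geqslant0 ,
\]
where $S_r$ is the geodesic sphere of radius $r$.
\end{theorem}

\begin{lemma}\label{lm:round}
Let $\kappa'<0$. A fill-in $(W,g)$ of the round sphere of radius $s$ with $R_g>n(n-1)\kappa'$ and $H>0$ satisfies
\[
\int_{\partial W}H\leqslant m\sqrt{s^{-2}-\kappa'}\;|\partial W| .
\]
\end{lemma}

\begin{proof}
By scaling we take $\kappa'=-1$, and we write $s=\sinh r_0$. Let $0<\varepsilon<\min H$. We apply Lemma \ref{lm:collar} with $h=H-\varepsilon$ to the spheres $S_r\subset\mathbb{H}^n$, $r\geqslant r_0$. With $\phi=\sinh^{n-2}r\cosh^2r$, equation \eqref{parabolic} becomes
\[
\partial_ru=\frac{u^2\Delta_{\mathbb{S}^m}u}{m\sinh r\cosh r}+\frac{\phi'}{2\phi}(u-u^3).
\]
The functions $(1-c/\phi)^{-1/2}$ with $c<\phi(r_0)$ are solutions. Comparison with them shows that $u$, $u^{-1}$ and $v=\phi\,(u-1)$ are bounded. The equation for $v$ is
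\begin{equation}\label{v}
\partial_rv=\frac{u^2\Delta_{\mathbb{S}^m}v}{m\sinh r\cosh r}-\frac{\phi'}{2\phi^2}(u+2)v^2,\qquad u=1+\frac{v}{\phi}.
\end{equation}
The variable $\tau=\frac1m\log\tanh r$ ranges over a bounded interval $[\tau_0,0)$, and \eqref{v} reads $\partial_\tau v=u^2\Delta_{\mathbb{S}^m}v-\alpha(\tau)(u+2)v^2$. Up to factors smooth on $[\tau_0,0]$, we have $1/\phi=|\tau|^{n/2}$ and $\alpha=|\tau|^{(n-2)/2}$, so both are H\"older continuous. The Krylov-Safonov and Schauder estimates therefore bound $v(\cdot,r)$ in every $C^k(\mathbb{S}^m)$, uniformly in $r$. By \eqref{v} the mixed derivatives of $v$ are bounded too, and $v$ converges as $r\to\infty$. Hence $e=g_u-\bar g=(u^2-1)\,\mathrm{d}r^2$ has the decay required in Theorem \ref{thm:pmt}.

Before gluing we increase the scalar curvature near $S_{r_0}$. Let $\zeta=\exp(-1/(r_1-r))$ for $r<r_1$ and $\zeta=0$ for $r\geqslant r_1$. Replace $u$ by $\tilde u=u\exp(-\epsilon_1\zeta)$, where $0<\epsilon_1\leqslant1$. By \eqref{variation} the scalar curvature changes by
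\[
2\epsilon_1H_0\tilde u^{-2}|\zeta'|+O(\epsilon_1\zeta).
\]
Since $|\zeta'|=\zeta/(r_1-r)^2$, this is positive on $[r_0,r_1)$ if $r_1-r_0>0$ is small. For small $\epsilon_1$ the mean curvature of $S_{r_0}$ is still less than $H$. Lemma \ref{lm:glue} now produces a complete manifold to which Theorem \ref{thm:pmt} applies.

For $e=(u^2-1)\,\mathrm{d}r^2$ the integrand in Theorem \ref{thm:pmt} is
\[
VH_0(u^2-1)=u(u+1)V(H_0-H_u).
\]
As $u\to1$ and $\int_{S_r}V|H_0-H_u|$ is bounded, we get $\lim_{r\to\infty}\int_{S_r}V(H_u-H_0)\leqslant0$. By monotonicity, $\int_{\partial W}(H-\varepsilon-m\coth r_0)\leqslant0$. Let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lm:approx}
Let $\Sigma\subset\M$ be joined by one or two admissible foliations to a geodesic sphere $\Sigma_*$ about $o$, of intrinsic radius $s$. Let $\kappa'<\kappa$. Then every fill-in of $\Sigma$ with scalar curvature greater than $n(n-1)\kappa'$ and $H>0$ satisfies
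\[
\int_\Sigma V(H-H_0)\leqslant m\bigl(\sqrt{s^{-2}-\kappa'}-\sqrt{s^{-2}-\kappa}\bigr)\int_{\Sigma_*}V .
\]
\end{lemma}

\begin{proof}
Take the collar of Lemma \ref{lm:collar} over the first foliation, with $h=H-\varepsilon$. Its scalar curvature exceeds $c=n(n-1)\kappa'$, so Lemma \ref{lm:glue} attaches it to the fill-in. Repeat this for the second foliation, if there is one. Each step decreases $\int V(H-H_0)$ by at most an arbitrarily small amount. We obtain a fill-in of $\Sigma_*$ to which Lemma \ref{lm:round} applies. On $\Sigma_*$ the function $V$ is constant and $H_0=m\sqrt{s^{-2}-\kappa}$, and the estimate follows.
\end{proof}

\begin{proposition}\label{prop:st}
Let $\Omega\subset\M$ be convex or admissible. Every fill-in $(M,g)$ of $\Sigma=\partial\Omega$ with $R_g\geqslant n(n-1)\kappa$ and $H\geqslant0$ satisfies
\begin{equation}\label{st}
\int_\Sigma V(H-H_0)\leqslant0 .
\end{equation}
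\end{proposition}

\begin{proof}
If $\Omega$ is admissible, put $\Omega_j=\Omega$. Otherwise $\Omega$ is convex. Let $\psi$ be its Minkowski functional with respect to $o$, in the Klein model if $\kappa=-1$, and put $\Omega_j=\{x:\psi(x)+|x|^2/j\leqslant1\}$. These are strictly convex subdomains of $\Omega$ whose boundaries converge smoothly to $\Sigma$. In both cases Lemma \ref{lm:foliation} joins all $\partial\Omega_j$ to one sphere $\Sigma_*$. By radial projection we regard the metrics $\gamma_j$ of $\partial\Omega_j$ as metrics on $\Sigma$.

Near $\partial M$ write $g=\mathrm{d}z^2+\gamma(z)$ with $z\leqslant0$. Let $\chi(z)$ be a cutoff function equal to $1$ near $0$, and set
\[
g_j=\mathrm{e}^{2\varepsilon_jz\chi}\bigl(g+\chi\cdot(\gamma_j-\gamma)\bigr).
\]
This metric induces $\gamma_j$ on the boundary. Its mean curvature is $H+o(1)+m\varepsilon_j$, where the term $o(1)$ does not depend on $\varepsilon_j$. We choose $\varepsilon_j\to0$ so that this is positive. Fix $\kappa'<\kappa$. Since $g_j\to g$ smoothly, $R_{g_j}>n(n-1)\kappa'$ for large $j$. Apply Lemma \ref{lm:approx} to $g_j$, let $j\to\infty$, and then let $\kappa'\to\kappa$.
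\end{proof}

\section{Rigidity of Einstein fill-ins}\label{sec:rigidity}

This section proves Theorem \ref{thm:main}. We identify $\partial M$ with $\Sigma=\partial\Omega$ through $\varphi$. We first show that the two second fundamental forms agree, and then we extend the isometry.

\subsection{Analysis of the constraint equations}

For symmetric $2$-tensors $B$, $B'$ on $(\Sigma,\gamma)$ we write
\[
T_B=(\tr B)\gamma-B,\qquad \beta(B,B')=\langle T_B,B'\rangle=\tr B\,\tr B'-\langle B,B'\rangle .
\]
The form $\beta$ is positive on multiples of $\gamma$ and negative on trace-free tensors, so it is Lorentzian. By \eqref{einstein}, the traced Gauss and Codazzi equations of $\partial M$ and $\partial\Omega$ are
\begin{equation}\label{constraint}
\beta(A,A)=\sigma=\beta(A_0,A_0),\qquad \Div T_A=0=\Div T_{A_0}.
\end{equation}

\begin{lemma}\label{lm:garding}
Let $A$ be a symmetric $2$-tensor with $H=\tr A\geqslant0$ and $\beta(A,A)=\sigma$. Put $B=A-A_0$ and $Q=\beta(B,A_0)$. Then $Q\geqslant0$ and $\beta(B,B)=-2Q$.
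\end{lemma}

\begin{proof}
Since $\sigma\geqslant0$, we have $H\geqslant|A|$ as well as $H_0\geqslant|A_0|$. The identity
\[
(HH_0-|A||A_0|)^2=\sigma^2+(H|A_0|-H_0|A|)^2
\]
then gives $\beta(A,A_0)\geqslant HH_0-|A||A_0|\geqslant\sigma$, that is, $Q\geqslant0$. Moreover, $\beta(B,B)=2\sigma-2\beta(A,A_0)=-2Q$.
\end{proof}

The next lemma is Herglotz's formula with a test function.

\begin{lemma}\label{lm:herglotz}
If $\Div T_B=0$, then for every smooth function $f$ on $\Sigma$,
\begin{equation}\label{herglotz}
\int_\Sigma f\bigl[(n-2)V\tr B-p\,\beta(B,A_0)\bigr]=-\int_\Sigma T_B(\nabla f,Y^\top).
\end{equation}
\end{lemma}

\begin{proof}
We have $\tr T_B=(n-2)\tr B$. By \eqref{support}, the bracket is therefore equal to $\langle T_B,\nabla Y^\top\rangle=\Div(T_B(Y^\top))$. Now integrate by parts.
\end{proof}

\subsection{Equality of the second fundamental forms}

\begin{proposition}\label{prop:A}
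If $H\geqslant0$, then $A=A_0$.
\end{proposition}

\begin{proof}
Let $B=A-A_0$ and $b=\tr B=H-H_0$. By \eqref{constraint}, both lemmas above apply. Taking $f=1$ in \eqref{herglotz} and using \eqref{st}, we obtain
\[
\int_\Sigma pQ=(n-2)\int_\Sigma V(H-H_0)\leqslant0 .
\]
As $p>0$ and $Q\geqslant0$, it follows that $Q=0$. Hence $\beta(B,B)=0$, which means $|B|=|b|$.

This does not yet force $B=0$ at points where $\sigma=0$. So we use \eqref{herglotz} a second time, with $f=b/\sqrt{b^2+\varepsilon^2}$. From $|T_B|\leqslant C|b|$ we get
\[
|T_B(\nabla f,Y^\top)|\leqslant C|\nabla b|\,\frac{\varepsilon^2|b|}{(b^2+\varepsilon^2)^{3/2}} .
\]
The right side is bounded independently of $\varepsilon$, and it tends to zero at every point as $\varepsilon\to0$. Dominated convergence and $Q=0$ give $(n-2)\int_\Sigma V|b|=0$. Thus $|B|=|b|=0$.
\end{proof}

\subsection{Extension of the isometry}

\begin{proposition}\label{prop:extend}
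If $A=A_0$, then $\varphi$ extends to an isometry from $M$ onto $\Omega$.
\end{proposition}

\begin{proof}
Let $E$ be the closure of $\M\setminus\Omega$, and form $\hat M=M\cup_\Sigma E$ using Fermi coordinates. Near $\Sigma$ the metric is $\mathrm{d}z^2+\gamma(z)$. On each side of $z=0$ the family $\gamma(z)$ is smooth, and the tangential part of \eqref{einstein} says
\[
\gamma''=2\Ric_{\gamma(z)}-2m\kappa\gamma+\gamma'\gamma^{-1}\gamma'-\tfrac12(\tr_\gamma\gamma')\gamma' .
\]
The one-sided values of $\gamma$ and $\gamma'$ at $z=0$ agree, because $A=A_0$. Differentiating the equation, we see inductively that all one-sided derivatives agree. So $\hat M$ is a smooth, complete, connected Einstein manifold.

Einstein metrics are real analytic in harmonic coordinates \cite{DK}. Since $\hat M$ has constant curvature $\kappa$ on $E$, it has constant curvature everywhere. Let $\pi:\M\to\hat M$ be the Riemannian universal covering. The set $E\cong\mathbb{S}^m\times[0,\infty)$ is simply connected, so the inclusion $E\to\hat M$ lifts to a local isometry $E\to\M$. This lift is the restriction of an isometry of $\M$. Hence we may assume that $\pi|_E$ is the inclusion.

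Let $\theta$ be a deck transformation. As $\Omega$ is compact, there is a point $x$ such that $x$ and $\theta(x)$ both lie in $E$. Injectivity of $\pi|_E$ gives $\theta(x)=x$, so $\theta$ is the identity. Therefore $\pi$ is an isometry, and $\pi^{-1}|_M$ is the required extension.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $H\geqslant0$, the conclusion follows from Propositions \ref{prop:A} and \ref{prop:extend}. If $\Omega$ is admissible, then $H^2\geqslant\sigma>0$ by \eqref{constraint}. Since $\Sigma$ is connected, $H\geqslant0$ at one point then implies $H>0$ everywhere.
\end{proof}

\section{Applications}\label{sec:applications}

We now prove the stability theorem, record some consequences of Theorem \ref{thm:main}, and discuss its hypotheses.

\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
We first claim that
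\begin{equation}\label{limsup}
\limsup_{j\to\infty}\int_{(\Sigma,\gamma_j)}VH_j\leqslant\int_{(\Sigma,\gamma)}VH_0 .
\end{equation}
Take an admissible foliation with $\Sigma_0=\Sigma$, and replace its metrics by
\[
\tilde\gamma(t)=\gamma(t)+(1-t)(\gamma_j-\gamma).
\]
Keep the functions $\eta$, $V$ and $N(V)=\eta^{-1}\partial_tV$. Replace $A_0$ by $\partial_t\tilde\gamma/(2\eta)$, and compute $H_0$, $K$ and $\Delta$ from $\tilde\gamma$. Formulas \eqref{variation}, \eqref{parabolic} and \eqref{derivative} did not use the embedding, so they remain valid. For large $j$ the new $H_0$ and $K$ are positive. Thus \eqref{parabolic} gives a collar with initial mean curvature $H_j-\varepsilon$, where we note that $H_j>0$ by the Gauss equation. The coefficients of $u$ and $u^{-1}$ in \eqref{derivative} converge uniformly to the positive function $P$ of \eqref{P}. Since $u+u^{-1}\geqslant2$, we obtain
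\[
\int_{\Sigma_1}VH_u-\int_{(\Sigma,\gamma_j)}V(H_j-\varepsilon)\geqslant(1-o(1))\Bigl(\int_{\Sigma_1}VH_0-\int_{\Sigma}VH_0\Bigr),
\]
where the right side refers to the original foliation and $o(1)$ does not depend on $\varepsilon$. For any $\kappa'<\kappa$, Lemma \ref{lm:glue} attaches the collar to $M_j$ and gives a fill-in of $\Sigma_1$ as in Lemma \ref{lm:approx}. Letting $\kappa'\to\kappa$ shows $\int_{\Sigma_1}VH_u\leqslant\int_{\Sigma_1}VH_0$. Letting $\varepsilon\to0$ proves \eqref{limsup}.

By the Gauss equation, $\sigma_j=H_j^2-|A_j|^2_{\gamma_j}$ converges uniformly to $\sigma>0$. So for large $j$ we have $H_j\geqslant c>0$ and $|A_j|\leqslant CH_j$, and by \eqref{limsup} the $A_j$ are bounded in $L^1$. Let $L_j$ be the positive $\gamma$-symmetric endomorphism with $\gamma_j(L_j\cdot,L_j\cdot)=\gamma$, and put
\[
\hat A_j=(\sigma/\sigma_j)^{1/2}A_j(L_j\cdot,L_j\cdot).
\]
Then $\hat A_j-A_j\to0$ in $L^1$, and $\hat A_j$ satisfies the hypotheses of Lemma \ref{lm:garding} on $(\Sigma,\gamma)$. Let $B_j=\hat A_j-A_0$ and $Q_j=\beta(B_j,A_0)\geqslant0$.

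The tensor $H_j\gamma_j-A_j$ is divergence-free for $\gamma_j$, and $\nabla^{\gamma_j}Y^\top$ converges uniformly to $V\gamma-pA_0$. The proof of Lemma \ref{lm:herglotz} with $f=1$ gives
\[
\int_\Sigma p\,\beta(\hat A_j,A_0)=(n-2)\int_\Sigma VH_j+o(1).
\]
We subtract \eqref{herglotz} for $B=A_0$ and $f=1$, and we use \eqref{limsup}. This shows $Q_j\to0$ in $L^1$. Since $\beta$ is Lorentzian and $\beta(A_0,A_0)=\sigma>0$, the quadratic form $2\sigma^{-1}\beta(B,A_0)^2-\beta(B,B)$ is positive definite. Hence $|B_j|^2\leqslant C(Q_j^2+Q_j)$, and item a) follows.

Now let $\kappa=0$, and let $x:\Sigma\to\mathbb{R}^n$ be the inclusion. Reilly's formula \cite{Rei}, summed over the components of $\Phi_j$, can be written as
\[
\int_{M_j}|\nabla^2\Phi_j|^2+\int_{\partial M_j}H_j\Bigl|\partial_\nu\Phi_j+\frac{\Delta_{\gamma_j}x}{H_j}\Bigr|^2=\int_{\partial M_j}\Bigl(\frac{|\Delta_{\gamma_j}x|^2}{H_j}-\langle A_j,\gamma\rangle_{\gamma_j}\Bigr).
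\]
We have $\Delta_{\gamma_j}x\to-H_0N$ uniformly. By item a) and $H_j\geqslant c$, the right side tends to zero. It follows that $\|\nabla^2\Phi_j\|_{L^2(M_j)}\to0$ and that $\partial_\nu\Phi_j\to N$ in $L^2(\Sigma)$. Let $f_j$ be the pointwise distance from $\mathrm{d}\Phi_j$ to the set of linear isometries. Then $|\nabla f_j|\leqslant|\nabla^2\Phi_j|$, and $f_j\to0$ in $L^2(\Sigma)$.

Since $\Ric=0$ and $H_j\geqslant c$, geodesics which minimize the distance to $\partial M_j$ have length at most $\ell=m/c$. Along them the Jacobian of the inward normal exponential map is non-increasing. Integrating along these geodesics, we see that $\vol(M_j)$ is bounded and that
\[
\int_{M_j}f_j^2\leqslant2\ell\int_{\partial M_j}f_j^2+2\ell^2\int_{M_j}|\nabla f_j|^2\longrightarrow0 .
\]
As $|\Phi_j^*\delta-g_j|\leqslant C(f_j+f_j^2)$, this gives $\int_{M_j}|\Phi_j^*\delta-g_j|\to0$. Finally,
\[
n\vol(M_j)+o(1)=\int_{M_j}|\mathrm{d}\Phi_j|^2=\int_{\partial M_j}\langle x,\partial_\nu\Phi_j\rangle\longrightarrow\int_\Sigma\langle x,N\rangle=n\vol(\Omega).\qedhere
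\]
\end{proof}

\subsection{Consequences of Theorem \ref{thm:main}}

The first consequence shows, for example, that no three-dimensional Euclidean ellipsoid embeds isometrically in a K3 surface with a Ricci-flat metric.

\begin{corollary}
Let $X^n$ be a complete, connected Ricci-flat manifold. If the boundary of an admissible domain of $\mathbb{R}^n$ has a smooth isometric embedding in $X$, then $X$ is flat.
\end{corollary}

\begin{proof}
The hypersurface is simply connected, so it lifts to the universal cover of $X$, which it separates. By \eqref{constraint} its mean curvature never vanishes. Let $M$ be the closure of the side for which the outward mean curvature is positive. Every point of $M$ is within distance $m/\min H$ of $\partial M$, so $M$ is compact. It is flat by Theorem \ref{thm:main}, and then $X$ is flat by analyticity.
\end{proof}

Next we solve the higher-dimensional Weyl problem for rotationally symmetric boundary metrics. No symmetry is assumed of the fill-in.

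\begin{corollary}
A smooth metric $\mathrm{d}s^2+f(s)^2g_{\mathbb{S}^{n-2}}$ on $\mathbb{S}^{n-1}$ with sectional curvature greater than $\kappa$ has exactly one Einstein fill-in with $H\geqslant0$, up to isometries fixing the boundary.
\end{corollary}

\begin{proof}
The metric $\mathrm{d}s^2+f^2\,\mathrm{d}\theta^2$ on $\mathbb{S}^2$ has curvature $-f''/f>\kappa$. By \cite{Nir,Pog} it is induced on a strictly convex surface in $\mathbb{R}^3$ or $\mathbb{H}^3$, which is a surface of revolution by Theorem \ref{thm:cv}. Rotating its profile in $\M$ gives a strictly convex domain with the prescribed boundary metric. Uniqueness follows from Theorem \ref{thm:main}.
\end{proof}

The last consequence is a version of Lichnerowicz's theorem on stationary vacuum spacetimes, for a cavity with a rigid wall.

\begin{corollary}
Let $\mathbf g=-w^2(\mathrm{d}t+\vartheta)^2+g$ be a Ricci-flat Lorentzian metric on $\mathbb{R}\times M$. Here $M$ is compact and connected, and the function $w>0$, the $1$-form $\vartheta$ and the metric $g$ do not depend on $t$. Suppose that $\mathbb{R}\times\partial M$ has non-negative mean curvature and induced metric $-\mathrm{d}t^2+\gamma$, where $\gamma$ is the boundary metric of a convex or admissible domain $\Omega\subset\mathbb{R}^n$. Then the spacetime is isometric to the region $\mathbb{R}\times\Omega$ of Minkowski space.
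\end{corollary}

\begin{proof}
On $\partial M$ we have $w=1$, and the tangential part of $\vartheta$ vanishes. The mixed components of the vacuum equations say that $\Div_g(w^3\,\mathrm{d}\vartheta)=0$. Pairing with $\vartheta$ and integrating gives $\mathrm{d}\vartheta=0$. The remaining equations are then $\Delta w=0$ and $w\Ric_g=\nabla^2w$. So $w=1$, $g$ is Ricci-flat and $H\geqslant0$. By Theorem \ref{thm:main}, $M$ is isometric to $\Omega$. In particular $\vartheta$ is exact, and it can be absorbed into $t$.
\end{proof}

\subsection{Comments on the hypotheses}\label{sub:comments}

The sign condition in Theorem \ref{thm:main} cannot be removed. Embed a small ball $\Omega$ in a closed flat or hyperbolic manifold. The closure of its complement is a second Einstein fill-in of $\partial\Omega$, with $H<0$.

Nor can the embedding of $(\Sigma,\gamma)$ in $\M$ be replaced by positive sectional curvature. The following example is well known, see \cite{AG}. Let $\omega_1,\omega_2,\omega_3$ be the standard left-invariant forms on $\mathbb{S}^3$, and consider the Ricci-flat metrics
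\[
\frac{\mathrm{d}r^2}{G}+(r^2-1)(\omega_1^2+\omega_2^2)+4G\,\omega_3^2,\qquad G=\frac{r^2-2\mu r+1}{r^2-1}.
\]
For $\mu=1$, $r\geqslant1$, this is the Taub-NUT metric. For $\mu=5/4$, $r\geqslant2$, it is the Taub-bolt metric. In both cases $G'>0$, so the three-dimensional level sets of $r$ are strictly convex. They are Berger spheres, determined up to scale by the ratio $4G/(r^2-1)$. For Taub-NUT this ratio is $4/(r+1)^2$, which takes every value in $(0,1)$. For Taub-bolt it is $5/32$ at $r=3$. After scaling, one positively curved Berger sphere therefore has two Ricci-flat fill-ins with strictly convex boundary and different topology.

Our results do not decide whether uniqueness holds for every positively curved boundary metric when $M$ is required to be a ball. They also leave out positive Einstein constants. For a convex domain in a hemisphere, Lemmas \ref{lm:garding} and \ref{lm:herglotz} hold with $V=\cos r$, but we have no substitute for Proposition \ref{prop:st}.

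\end{document}
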